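# The eiconal equation in every degree and every signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complex homogeneous polynomial solution of $Q(\nabla u)=d^2Q^{d-1}$ has a Euclidean real form. This yields the classification of all solutions over $\mathbb C$, and over $\mathbb R$ in every signature, in all degrees and dimensions.

## 1. Results

An *eiconal triple of degree* $d\ge1$ over $\mathbb F=\mathbb R$ or $\mathbb C$ consists of an $n$-dimensional space $V$, a nondegenerate quadratic form $Q(x)=\langle x,x\rangle$, and a form $u$ of degree $d$ such that
$$Q(\nabla u)=d^2Q^{d-1}.\tag{1}$$
Triples are considered up to isometry. A triple is *Euclidean* if it is real and $Q>0$. If $v$ is a solution of degree $g$ and $T_e$ is the Chebyshev polynomial, then $T_e[v]=Q^{eg/2}T_e(v/Q^{g/2})$ is a solution of degree $eg$.

**Previous results.**

* *Degree 3, any signature.* Tkachev [T1] gave a bijection between cubic triples and cubic Jordan algebras with nondegenerate trace form; see also [EO]. The correspondence extends to rings containing $1/3$ [GPR].
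* *Any degree, Euclidean signature.* Tkachev [T2] proved that $u=\pm Q^{d/2}$ or $u=\pm T_e[v]$, where $v$ is the Cartan–Münzner polynomial of an isoparametric hypersurface. These hypersurfaces have been classified, by Cartan and in [Mü, Ab, St, CCJ, Im, Ch, DN, Mi]; see also [QT].

Indefinite examples go back to Hahn [H]. To my knowledge, no classification was known over $\mathbb C$, or in general signature, for any $d\ge4$. The Euclidean arguments rely on compactness and positivity.

**Theorem 1.** *Every complex eiconal triple is the complexification of a Euclidean triple, which is unique up to isometry.*

Combined with the Euclidean classification, this gives the following.

**Theorem 2.**

(a) *The complex solutions of (1) are $\pm Q^{d/2}$ ($d$ even) and $\pm T_e[v]$, where $v$ is one of:*

* *$\langle x,c\rangle$ with $Q(c)=1$;*
* *$\langle Px,x\rangle$ with $P$ a self-adjoint involution;*
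* *one of the four complexified Cartan cubics ($n=5,8,14,26$);*
* *a Clifford quartic $Q^2-2\sum_a\langle P_ax,x\rangle^2$ [FKM], with $P_a$ anticommuting self-adjoint involutions;*
* *the complexification of one of the two exceptional homogeneous isoparametric quartics ($n=10,20$) or of the two isoparametric sextics ($n=8,14$).*

(b) *Real triples of signature $(n-s,s)$ correspond bijectively to pairs consisting of a Euclidean triple and a conjugacy class of its automorphisms $\tau$ with $\tau^2=1$ and $\dim\ker(\tau+1)=s$. The real triple is the restriction of the complexification to $\ker(\tau-1)\oplus i\ker(\tau+1)$.*

(c) *Let $n\ge3$ and let $e$ be odd. Composing Tkachev's correspondence with $T_e$ gives a bijection from cubic Jordan algebras of dimension $n+1$ over $\mathbb F$ to $n$-dimensional triples of degree $3e$.*

The theorem of [T1] is the case $e=1$ of (c).

Sections 2 and 3 reduce Theorem 1 to degrees 3, 4 and 6, which are treated in Sections 4–6. The proof of Theorem 1 uses the Euclidean classification only once, at the end of Section 5. Until Section 7, $V$ is complex.

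## 2. Complex Münzner theory

This section adapts the picture of [Mü].

For $n=2$, write $Q=ab$. Then (1) reads $4u_au_b=d^2(ab)^{d-1}$, so both derivatives are monomials. Hence $u=\pm Q^{d/2}$ or, after an isometry, $u=(a^d+b^d)/2$.

A Euclidean form thus clearly exists if $n\le2$, if $d\le2$, or if $u=\pm Q^{d/2}$. Assume $n\ge3$, $d\ge2$ and $u^2\ne Q^d$.

### 2.1. Normal planes

Put $G=\nabla u/d$ and $U=\{u^2\ne Q^d\}$. For $x\in U$, the vectors $x,G(x)$ span a nondegenerate plane $\pi$. Euler's identity and the derivative of (1) give
$$DG(x)x=(d-1)G,\qquad DG(x)G=(d-1)Q^{d-2}x.$$
So $\pi$ is constant along the flows of $x$ and $G$. Hence $G(\pi)\subset\pi$, and $u|_\pi$ solves (1). There is therefore a basis $p,q$ of $\pi$ such that, at $ap+bq$,
$$Q=ab,\qquad u=\tfrac12(a^d+b^d),\qquad G=b^{d-1}p+a^{d-1}q.$$

The possible $p$ form the smooth variety $\widetilde M=\{Q=0,\ u=\frac12\}$, with $q=G(p)$ and $T_p\widetilde M=\pi^\perp$. The dihedral group generated by $p\mapsto q$ and $p\mapsto\zeta p$ ($\zeta^d=1$) acts on $\widetilde M$. The map $(p,a,b)\mapsto ap+bq$ presents $U$ as the free quotient of $\widetilde M\times\{a^d\ne b^d\}$ by this group.

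Let $C=-DG(p)|_{\pi^\perp}$, so that $dq=-C\,dp$. Differentiating in $p$ gives
$$DG(ap+bq)\,(a-bC)=b^{d-1}-a^{d-1}C\quad\text{on }\pi^\perp.$$
For $b=1$, this says that the matrix polynomial $1-a^{d-1}C$ is right divisible by $a-C$. Hence $C^d=1$, and in particular $C$ is diagonalizable. Taking the trace of $DG$ gives
$$\Delta u(ap+bq)=-d\sum_{i=1}^{d-1}\operatorname{tr}(C^i)\,a^{d-1-i}b^{i-1}.\tag{2}$$

Call $u$ *primitive* if $\widetilde M$ is connected. Linear solutions also count as primitive.

**Lemma 3.** *We have $u=\pm T_e[v]$ with $v$ primitive.*

*Proof.* The quotient of $\widetilde M$ by the group $\mu_d$ of roots of unity is Zariski open in an irreducible quadric. So $\mu_d$ permutes the components transitively. Let $M$ be a component, with stabilizer $\mu_g$, and write $G(M)=\eta^2M$ with $\eta^{2d}=1$. Replacing $(u,M)$ by $(\eta^du,\eta M)$, we may assume $G(M)=M$.

Then $v(ap+bq)=(a^g+b^g)/2$, for $p\in M$, is a well-defined holomorphic function on $U$ with $T_{d/g}[v]=u$. It is therefore locally bounded on $V$. Being homogeneous, it extends to a polynomial. Its gradient lies in $\pi$, so it is a solution. If $g\ge2$, then $\{Q=0,\ v=\frac12\}=M$. ∎

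### 2.2. Focal varieties

From now on $u$ is primitive of degree $g\ge3$. Write $M=\widetilde M$, and let $W$ be the dihedral group. Put $\zeta_j=e^{2\pi ij/g}$ and $D_j=\ker(C-\zeta_j)$.

Since $C(\zeta p)=\zeta^{-2}C(p)$ and $C(q)=C(p)^{-1}$, the group $W$ permutes the subbundles $D_j\subset M\times V$. Their ranks are $m_+$ for even $j$ and $m_-$ for odd $j$, with $m_+=m_-$ if $g$ is odd. Replacing $u$ by $-u$ shifts the labels by one. By (2),
$$n-2=\tfrac g2(m_++m_-),\qquad \Delta u=\tfrac{g^2}2(m_--m_+)Q^{g/2-1}.\tag{3}$$

Let $X=\{Q=1\}\simeq S^{n-1}$ and $M_\pm=\{x\in X:G(x)=\pm x\}$.

**Lemma 4.** *The variety $M_+$ is smooth and connected, with nondegenerate normal bundle $N$ in $X$ of rank $m_++1$. The map*
$$p\mapsto(x_0,\nu)=(p+q,\ i(p-q))$$
*identifies $M$ with the bundle of unit normals, with vertical tangent bundle $D_0$. The shape operator $S_\nu$ equals $\cot(\pi j/g)$ on $D_j$ for $0<j<g$.*

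*The analogous statements hold for $M_-$ and $D_1$. Moreover, $X$ is homotopy equivalent to the double mapping cylinder of $M_+\leftarrow M\to M_-$, and $m_\pm\ge1$.*

*Proof.* Put $X_\pm=\{x\in X:\pm u(x)\notin(-\infty,-1]\}$. On $X_+$ write $u=\cos g\theta$ with $|\operatorname{Re}\theta|<\pi/g$. Even holomorphic functions of $\theta$ are holomorphic on $X_+$. On the dense connected subset $X_+\cap U$ we have $x=\cos\theta\,x_0+\sin\theta\,\nu$, and there the holomorphic maps
$$r(x)=\frac{\sin((g-1)\theta)\,x+\sin\theta\,G(x)}{\sin g\theta},\qquad Z(x)=\frac{\theta}{\sin\theta}\bigl(x-\cos\theta\,r(x)\bigr)$$
equal $x_0$ and $\theta\nu$.

Thus $r$ is a holomorphic retraction onto $M_+$, which is therefore a connected submanifold. The formulas $dx_0=(1-C)dp$ and $d\nu=i(1+C)dp$ give its tangent space and shape operator at points in the image of $M$. At these points $DG$ equals $1$ on $TM_+$ and $1-g$ on $N$. By density this holds on all of $M_+$, so $N$ is nondegenerate.

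Let $\mathcal N=\{Z\in N:|\operatorname{Re}\sqrt{Q(Z)}|<\pi/g\}$, a connected manifold of dimension $n-1$. The normal exponential map is a left inverse of $(r,Z):X_+\to\mathcal N$, so the image of $(r,Z)$ is open. By analytic continuation, $u(\exp Z)=\cos(g\sqrt{Q(Z)})$ on $\mathcal N$. Hence $\exp\mathcal N\subset X_+$. By analytic continuation again, the two maps are mutually inverse.

The level $u=0$ now identifies $M$ with the unit normal bundle. Also $X=X_+\cup X_-$ and $X_+\cap X_-\cong M\times\{0<\operatorname{Re}\theta<\pi/g\}$, which gives the double mapping cylinder.

If $m_+=0$, then $M\to M_+$ is a connected double cover. Its nonzero class in $H^1(M_+;\mathbb F_2)$ dies on $M$. This contradicts Mayer–Vietoris, since $H^1(X;\mathbb F_2)=0$. ∎

**Lemma 5.** *Every point of the closure of $O(V)u$ is a primitive solution with the same multiplicities.*

*Proof.* Such a point satisfies (1) and (3). The value of its Laplacian excludes $\pm Q^{g/2}$. By (2), its operator $C$ has the same multiplicities as that of $u$, so it has $g$ distinct eigenvalues. For $\pm T_e[v]$ there are at most $g/e$. ∎

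## 3. Topological restrictions

Complex orthogonal bundles are topologically complexifications of real bundles. So $M\to M_\pm$ are fibre homotopy equivalent to linear $S^{m_\pm}$-bundles. All three varieties have the homotopy type of finite complexes. If $m_\pm\ge2$, they are simply connected by van Kampen's theorem.

Use coefficients in $\mathbb F_2$, or in any field if $m_\pm\ge2$. By Mayer–Vietoris, the Euler classes of the two sphere bundles vanish. So the Poincaré polynomials satisfy $P_M=(1+t^{m_\pm})P_{M_\pm}$.

Mayer–Vietoris also shows that $P_M-P_{M_+}-P_{M_-}+1$ is either $t^{n-2}$ or $-t^{n-1}$. Setting $t=1$ excludes the latter. Hence
$$P_M=\frac{(1+t^{m_+})(1+t^{m_-})(1-t^{n-2})}{1-t^{m_++m_-}}.\tag{4}$$
Moreover, $H^j(M_+)\oplus H^j(M_-)\to H^j(M)$ is injective for $j>0$ and bijective for $0<j<n-2$.

### 3.1. The degree

We use the following consequence of the rational homotopy classification of Grove and Halperin [GH, §1].

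> Suppose two maps from a space $E$ have homotopy fibres $S^k,S^l$, with $k,l\ge1$. Let $F$ be the homotopy fibre of the inclusion of $E$ in their double mapping cylinder. Then $H^*(F;\mathbb Q)$ modulo nilpotents is a polynomial ring on one generator, of degree $r(k+l)/2$ with $r\in\{1,2,3,4,6\}$. If $r=6$, then $k=l\in\{1,2,4\}$.

By (4), $M\to X$ is rationally null-homotopic. So in our case
$$H^*(F;\mathbb Q)\cong H^*(M;\mathbb Q)\otimes H^*(\Omega S^{n-1};\mathbb Q),$$
and the generator has degree $n-2$ or $2(n-2)$. Thus $g\in\{3,4,6\}$. If $g=6$, then $m_+=m_-=m\in\{1,2,4\}$.

**Lemma 6** (cf. [Ab]). *If $g=6$ and $m\ne1$, then $m=2$. In that case:*

* *the classes $\pm e(D_j)$ form a root system $G_2$ in $H^2(M)$, with Weyl group $W$;*
* *the map $p\mapsto-p$ acts on $H^2(M)$ as $-1$;*
* *after possibly replacing $u$ by $-u$, the Euler numbers of $D_1$ and $D_3$ on a fibre of $M\to M_+$ are $\pm3$ and $0$.*

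*Proof.* The fibrewise antipodal maps $s_0,s_1$ generate $W$. Let $e_j=e(D_j)$, and let $\delta_0,\delta_1$ be the fibre classes, with $e_j(\delta_j)=2$. By Leray–Hirsch, the $\pm1$-eigenspaces of $s_0$ on rational cohomology are $H^*(M_+)$ and $e_0H^*(M_+)$, and similarly for $s_1$.

So $W$ has no invariants of positive degree, yet it acts trivially modulo the ideal generated by $H^m(M)$. Therefore $H^*(M;\mathbb Q)$ is generated by the plane $H^m(M;\mathbb Q)$, on which $s_jy=y-y(\delta_j)e_j$. It is thus a quotient of the coinvariant algebra of this dihedral reflection group.

As $H^{6m}(M)\ne0$, the reflection group has order 12. Hence $e_1(\delta_0)e_0(\delta_1)=3$, the central element acts as $-1$, and the roots $e_0,e_3$ are orthogonal.

Suppose $m=4$. The map $p\mapsto-p$ preserves each $D_j$, so $p_1(D_j)=0$. On $S^4$ we have $p_1\equiv2e\pmod4$, which contradicts the Euler number $\pm3$. ∎

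### 3.2. Quartic multiplicities

For $g=4$, arrange that $m:=m_+\le m':=m_-$.

Stolz's theorem [St] is stated for closed hypersurfaces, so we prove the part we need. The strategy, which plays a Hopf invariant against a desuspension, is his.

**Proposition 7.** *The inequalities $m+4\le m'\le2m-2$ cannot both hold.*

*Proof.* Suppose they do. Then $m\ge6$. Put $k=m+m'$ and $l=k+1$.

**Step 1: cells.** By (4), the reduced integral cohomology of $M_+$ is $\mathbb Z$ in degrees $m',k,k+m'$. That of $M_-$ is $\mathbb Z$ in degrees $m,k,k+m$. Call the first two generators $\alpha_\pm,\beta_\pm$.

By Leray–Hirsch and Mayer–Vietoris, any two of $\beta_+,\beta_-,\alpha_+\alpha_-$ form a basis of $H^k(M)$. So $\alpha_+\alpha_-=\pm\beta_+\pm\beta_-$. Since $\alpha_+^2=\beta_+^2=0$, we get $\alpha_+\beta_+=\pm\alpha_+\beta_-$, which is a generator. It follows that $\beta_+\beta_-$ generates $H^{2k}(M)$.

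Pull back $M\to M_-$ to a fibre $S^m$ of $M\to M_+$, and collapse the tautological section. This gives the Thom space $K_+$ of a rank $m'$ bundle $E$ on $S^m$, with a map $K_+\to M_+$. By the relation above, this map is a cohomology isomorphism through degree $k$. So $K_+$ is the $k$-skeleton of a minimal cell structure on $M_+$. Let $K_-$ be such a skeleton of $M_-$.

Let $\varphi(j)$ count the integers in $[1,j]$ congruent to $0,1,2,4$ modulo 8. Steps 2 and 3 prove:
$$\text{if }0<j<m\text{ and }K_+\text{ is a }j\text{-fold suspension, then }2^{\varphi(j)}\mid l.\tag{5}$$

**Step 2: a Hopf invariant.** Work in the $C_2$-equivariant stable category. Let $\sigma$ be the sign representation and $a:S^0\to S^\sigma$ the inclusion. Given an unstable map $S^{2k+1}\to\Sigma B$ with stable class $\omega\in\pi^s_{2k}(B)$, put
$$H(\omega)=\operatorname{diag}_B\circ\,\omega-a^{2k}(\omega\wedge\omega)\in\pi^{C_2}_{2k}(B\wedge B).$$
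Naturality of the diagonal gives $aH(\omega)=0$. So $H(\omega)$ is the transfer of some $y\in\pi^s_{2k}(B\wedge B)$.

Apply this to the collapse map $S^{2k+1}\simeq X\to\Sigma M$. Then $y$ defines a bilinear form $b$ on $H^k(M;\mathbb F_2)$. Forgetting the action gives
$$b(\beta_+,\beta_-)+b(\beta_-,\beta_+)=\langle\beta_+\beta_-,\omega\rangle=1.$$

The collapse map becomes null in $\Sigma M_\pm$. By the tom Dieck splitting [LMS, V.11], $y$ therefore dies in the homotopy orbits of $M_\pm\wedge M_\pm$. The class $\beta_\pm\otimes\beta_\pm$ extends to these homotopy orbits, so $b(\beta_\pm,\beta_\pm)=0$. Hence $b(\alpha_+\alpha_-,\alpha_+\alpha_-)=1$.

Push forward along $M\to A:=M_+\wedge M_-$, whose bottom cell is $S^k$. We obtain $H(\omega_A)=\operatorname{tr}(y_A)$, where $y_A\in\pi^s_{2k}(A\wedge A)=\mathbb Z$ is odd.

**Step 3: desuspension.** The $2k$-skeleton $A'$ of $A$ consists of the $(k+m')$-skeleton $Y$ and three $2k$-cells. These are the top cells of
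$$S^{m'}\wedge M_-,\qquad K_+\wedge K_-,\qquad M_+\wedge S^m.$$
Each of these subcomplexes is a $j$-fold suspension. Its diagonal is therefore divisible by $a^j$, and vanishes after restriction along $S(j\sigma)_+\to S^0$.

Put $\mathcal H(B)=\{S(j\sigma)_+\wedge B,\ A\wedge A\}^{C_2}$. Since $j<m$, this group vanishes for dimensional reasons on subcomplexes of $Y$ and on their suspensions. So $\mathcal H(A')$ is the direct sum of the values of $\mathcal H$ on the three subcomplexes. Hence the diagonal vanishes in $\mathcal H(A')$, and $\operatorname{tr}(y_A)$ vanishes in $\mathcal H(S^{2k})$.

In this last group we may replace $A\wedge A$ by its bottom cell $S^{k+k\sigma}$, because its other cells have dimension at least $2k+m$. Now use the cofibration
$$C_{2+}\to S((j+1)\sigma)_+\to S^\sigma\wedge S(j\sigma)_+,$$
whose connecting map is the restricted transfer. It shows that $y_A$ extends to a stable equivariant map $S((j+1)\sigma)_+\wedge S^l\to S^{l\sigma}$.

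This is a stable fibrewise map of odd degree over $\mathbb RP^j$, from a trivial bundle to $l$ times the Hopf line bundle. By Adams's Dold theorem mod $k$, an odd multiple of the latter is $J$-trivial. The Hopf line bundle has $J$-order $2^{\varphi(j)}$. (Both results are in [Ad].) This proves (5).

**Step 4: arithmetic.** The bundle $E$ has $m'-m\ge4$ independent sections, so $8\mid l$. Also $2m+5\le l\le3m-1$. For $l<40$ this leaves
$$(m,m')=(9,14),\ (11,20),\ (12,19),\ (13,18).$$
For $m=11,13$, the bundle $E$ is trivial by Bott periodicity. The maps $\pi_{14}(S^6)\to\pi_8^s$ and $\pi_{20}(S^9)\to\pi_{11}^s$ are onto [To]. So (5) applies with $j=8$ in the first case and with $j=10$ in the others. It gives $16\mid24$ or $64\mid32$, both false.

Now let $l\ge40$, so that $m\ge14$ and $m'\ge22$. By [BM], $\pi_i(SO(r))\to\pi_i(SO)$ is onto for $r\ge13$ and $i<2r-2$. So (5) applies with some
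$$j\ge\min\{m-1,\ m'-13,\ m'-(m+3)/2\}\ge9.$$
Thus $32\mid l$, and $l\ge64$. The same minimum is then at least $l/4\ge16$. Hence $2^{\varphi(j)}\ge2^{(j-1)/2}>4j\ge l$, contradicting (5). ∎

## 4. Quartics with $m'\ge2m-1$

**Proposition 8.** *If $g=4$, $m'>m$ and $m'\ge2m-1$, then $u$ is a Clifford quartic and has a Euclidean form.*

In the Euclidean case, the expansion below is due to Ozeki and Takeuchi [OT], and the use of regular sequences to [CCJ, Ch].

*Proof.* **Expansion.** Fix $x_0\in M_+$, with tangent space $T$ and normal space $N$. Write $x=tx_0+y+z$ with $y\in T$ and $z\in N$.

The quartic $w=(Q^2-u)/2$ satisfies $Q(\nabla w)=16Qw$. By Lemma 4, $w=4t^2Q(z)+tB(y,z)+B'(y,z)$. Comparing the coefficients of $t^3$ and $t^2$ in the equation gives
$$w=4t^2Q(z)+4t\langle h,z\rangle+Q(h)+\langle c,z\rangle+4Q(y)Q(z)-4Q(S_zy).$$
Here $h(y)$ and $c(y)$ are $N$-valued, quadratic and cubic respectively, and $\langle h(y),z\rangle=\langle S_zy,y\rangle$. At $z=0$, the coefficients of $t$ and $1$ give
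$$\langle h,c\rangle=0,\qquad Q(c)+16Q(S_hy)=16Q(y)Q(h).\tag{6}$$

Solving $\nabla_zw=0$ to second order shows that $S$ is the shape operator, up to sign. For unit $z$, its eigenvalues are therefore $1,0,-1$, with multiplicities $m',m,m'$. Polarizing $S_z^3=Q(z)S_z$ gives
$$h(y)=Q(y)z\quad\text{whenever } Q(z)=1,\ S_zy=y.\tag{7}$$
Every $\nu\ne0$ pairs nontrivially with some unit $z$, so (7) implies $\operatorname{rank}S_\nu\ge m'$.

**The components of $h$ form a regular sequence.** Otherwise $h^{-1}(0)$ has a component $Z$ of dimension at least $2m'$. Each $y\in Z$ then satisfies $S_\nu y=0$ for some $\nu\neq0$.

The pairs $([\nu],y)$ with $S_\nu y=0$ form a set of dimension $2m<2m'$ over non-null $\nu$. Over null $\nu$ its dimension is at most $(m-1)+(m+m')\le2m'$. So equality holds, and $m\ge2$. For generic null $\nu$, the space $\ker S_\nu$ then has dimension $m+m'$ and lies in $Z$.

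For each unit $z$, this space is maximal isotropic for the form $S_z$, so it contains $\ker S_z$. Generic null vectors span $N$. Hence $\ker S_z$ is a common kernel, and $S_z^2=Q(z)$ on its orthogonal complement. For null $\nu$ we then have $S_\nu y\in\ker S_\nu$. But
$$\langle S_zS_\nu y,S_\nu y\rangle=2\langle z,\nu\rangle\langle S_\nu y,y\rangle\not\equiv0,$$
contradicting $\ker S_\nu\subset Z$.

**The Clifford system.** Syzygies of a regular sequence are Koszul. So (6) gives $c=-2r(y)h$ with $r:T\to\mathfrak{so}(N)$ linear. Put $P(x)=2tz+h(y)+r(y)z$. Then $w=Q(P)+D(y;z,z)$, where
$$D(y;z,z')=4Q(y)\langle z,z'\rangle-4\langle S_zy,S_{z'}y\rangle-\langle r(y)z,r(y)z'\rangle.$$
By (6), $D(y;h,h)=0$. A regular sequence is quasi-regular and algebraically independent. Hence $D(y;\cdot,\cdot)=\kappa(h(y);\cdot,\cdot)$ for a constant trilinear form $\kappa$ with $\kappa(z;z,z)=0$.

For $y,z$ as in (7), this reads
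$$Q(y)\,\kappa(z;z,z')=-\langle r(y)z,r(y)z'\rangle.$$
As $r(y)z\in z^\perp$, taking $z'=z$ shows that $y\mapsto r(y)z$ has rank at most $m/2$ on this eigenspace. So the right side is a quadratic form of rank at most $m<m'$. Hence $\kappa(z;z,z')=0$. Polarizing $\kappa(z;z,z)=0$ now gives $\kappa=0$.

Thus $w=\sum_a\langle P_ax,x\rangle^2$, where the $P_a$ are the matrices of the components of $P$. These components form a regular sequence, since they restrict to those of $h$. The equation for $w$ becomes
$$\sum_{a,b} G_{ab}\,\langle P_ax,x\rangle\langle P_bx,x\rangle=0,\qquad G_{ab}=\langle P_ax,P_bx\rangle-\delta_{ab}Q(x).$$
So each $G_{ab}$ is a constant linear combination of the components of $P$. At $y=0$ we have $P=2tz$, whereas $G_{ab}$ has no $tz$ terms. Hence $G_{ab}=0$, and these are the Clifford relations.

The $P_a$ generate a finite subgroup of $O(V)$. It lies in a maximal compact subgroup, so it preserves a Euclidean form of $V$. ∎

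## 5. Cubics and the remaining quartics

**Proposition 9.** *A Euclidean form exists in each of these cases: $g=3$; $g=4$ with $m'-m\le2$; $g=4$ with $m'-m=3$ and $m\ge5$.*

The method resembles the minimal vector construction of compact forms of Lie algebras [Do].

*Proof.* Take $V=\mathbb C^n$ and identify forms with symmetric tensors. Write $A\circ_jB$ for the symmetrized contraction over $j$ pairs of indices. Equation (1) says $u\circ_1u=Q^{g-1}$.

For $g=3$, applying $\Delta$ shows that $u\circ_2u$ is a fixed real multiple of $Q$. For $g=4$, write $\Delta u=8\delta Q$. Applying $\Delta$ twice gives
$$u\circ_2u=\frac{n+4}3Q^2-\frac{4\delta}9u,\qquad u\circ_3u=\Bigl(\frac{(n+2)(n+4)}6-\frac{2\delta^2}3\Bigr)Q.\tag{8}$$

We prove that $I=0$ in each of the following situations, where $R,I$ are real.

* **$\varepsilon=1$:** $R+iI$ has minimal norm in the closure of $O(V)u$.
* **$\varepsilon=0$:** $R$ is a real point of that closure, $I$ solves the linearizations of (1) and (3) at $R$, and $I\perp\mathfrak{so}(n)R$.

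This suffices. By the first, the orbit closure contains a real $R$. By the second, the orbit of $R$ has the same tangent space as the scheme defined by (1) and (3), so it is open in that scheme. It therefore meets the orbit of $u$.

In both situations $I$ is harmonic, and
$$R\circ_1I=0,\qquad R\circ_1R=Q^{g-1}+\varepsilon\,I\circ_1I,\qquad R\circ_{g-1}I=0,\qquad I\perp\mathfrak{so}(n)R.$$
For $\varepsilon=1$, the last condition is the first variation of the norm. The last two conditions say that the symmetric and skew parts of the contraction of $R$ with $I$ over $g-1$ indices both vanish.

For $a+b+c=g$, let $[a,b,c]$ be the following complete contraction of two copies $R_1,R_2$ of $R$ and two copies $I_1,I_2$ of $I$:

* $R_1R_2$ and $I_1I_2$ each share $a$ indices;
* $R_1I_1$ and $R_2I_2$ each share $b$ indices;
* $R_1I_2$ and $R_2I_1$ each share $c$ indices.

It is symmetric in $b,c$, and vanishes if $b\ge g-1$. Counting permutations gives, with $r=g-j$,
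$$\binom{2r}r\langle R\circ_jR,I\circ_jI\rangle=\sum_i\binom ri^2[j,i,r-i],$$
$$\binom{2r}r\|R\circ_jI\|^2=\sum_i\binom ri^2[i,j,r-i].$$

**Cubics.** From $R\circ_1I=0$ we get $4[1,1,1]=-[2,1,0]\le0$, since $[2,1,0]$ is a squared norm. As $I$ is trace free,
$$\tfrac23\|I\|^2+\varepsilon\|I\circ_1I\|^2=\langle R\circ_1R,I\circ_1I\rangle=\tfrac23[1,1,1]\le0.$$
So $I=0$.

**Quartics.** In the same way,
$$\tfrac25\|I\|^2+\varepsilon\|I\circ_1I\|^2=\tfrac9{10}[1,2,1].$$
View $R,I$ as operators on symmetric matrices, and put $J=(RI+IR)/2$. By (8), the symmetrization of $J$ is $R\circ_2I=-\frac{2\delta}9I$. The counting formula gives $6\|R\circ_2I\|^2=2\|J\|^2+4[1,2,1]$. Combining these identities,
$$\tfrac2{45}(9-\delta^2)\|I\|^2+\varepsilon\|I\circ_1I\|^2+\tfrac9{20}\bigl\|J+\tfrac{2\delta}9I\bigr\|^2=0.\tag{9}$$
Since $I\circ_1I=|\nabla I|^2/16$, this gives $I=0$ unless $|\delta|=3$ and $\varepsilon=0$.

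**The borderline case.** Here $R$ is a Euclidean Cartan–Münzner quartic with multiplicities $(m,m+3)$, where $m\ge5$. By [St, Ch], $n=32$ and, up to sign,
$$R=Q^2-2\sum_{a=0}^s\langle P_ax,x\rangle^2,\qquad s\in\{6,9\},\quad\delta=15-2s.$$

Suppose $\|I\|=1$. By (9), $I$ anticommutes with $R'=R+\frac{2\delta}9$.

We have $[1,2,1]=\frac49$, and (8) gives $[3,1,0]=198$. Then $R\circ_1I=0$ gives $[2,1,1]=-\frac{202}9$. By (8) again,
$$\tfrac13[2,2,0]+\tfrac23[2,1,1]=\langle R\circ_2R,I\circ_2I\rangle=8+\tfrac89.$$
Hence $\|RI\|^2=[2,2,0]=\frac{644}9$, and so $\|R'I\|^2=\frac{640}9>64$.

On trace-free symmetric matrices $A$,
$$\tfrac34R'A=\bigl(\tfrac12+\tfrac\delta6\bigr)A-\sum_a\bigl(P_aAP_a+\tfrac12\operatorname{tr}(P_aA)P_a\bigr).$$
For $s=6$, this operator equals $-10$ on the span of the $P_a$, and has spectrum in $[-6,8]$ on the orthogonal complement. For $s=9$, the products of $1,4,5,8,9$ distinct $P_a$ form an eigenbasis, with eigenvalues $-8,-2,0,6,-8$ respectively.

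In both cases, if $\lambda$ and $-\lambda$ are eigenvalues of $R'$ on trace-free matrices, then $|\lambda|\le8$. Anticommutation therefore gives $\|R'I\|^2\le64$, a contradiction. ∎

## 6. Sextics

Let $g=6$, so that $m\in\{1,2\}$. Let $H\subset O(V)$ be the stabilizer of $u$.

**Proposition 10.** *The group $H$ has an open orbit in $M$. Its dimension is 6 if $m=1$ and 14 if $m=2$.*

Let $A$ be the symmetric trilinear form $\frac16\partial^3u(p)$ on $\pi^\perp$. For local sections $e\in D_i$ and $e'\in D_j$, differentiating $DG(p)e=-\zeta_ie$ gives
$$A(dp,e,e')=(\zeta_j-\zeta_i)\langle de,e'\rangle.\tag{10}$$
In particular, $A$ vanishes when two of its arguments lie in the same $D_j$.

Now differentiate the eigenvalue equation of $S_\nu$ along a fibre. For $e_0\in D_0$ and distinct $i,j\ne0$, this shows that $A(e_0,e,e')$ is a fixed nonzero multiple of $\langle S_{e_0}e,e'\rangle$. Using $W$ and $u\mapsto-u$, the same applies with any $D_k$ in place of $D_0$.

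We shall construct an $H$-invariant bundle $\mathcal P\to M$ of frames of $V$, of dimension 6 or 14. Its Maurer–Cartan form will locally take values in a fixed subspace of that same dimension. The subspace is then a subalgebra, and $\mathcal P$ is locally a coset of a subgroup of $O(V)$. This subgroup preserves $u$ on an open set, so it lies in $H$. As $H$ acts freely on $\mathcal P$, Proposition 10 follows.

### 6.1. The case $m=1$

Take for $\mathcal P$ the frames consisting of $p,q$ and unit vectors $e_j\in D_j$. By (10), it suffices to show that the components of $A$ take finitely many values. By symmetry, we need only consider those involving $e_0$.

On the fibre through $p$, the shape operators form a family $zE+z^{-1}F$ of symmetric $5\times5$ matrices, with $z=1$ at $p$. Put $z=w^2$. There is an orthogonal matrix $P(w)$ of ordered eigenvectors whose entries are Laurent polynomials. By (10), the components in question are determined by $P^{-1}dP$.

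With $\epsilon=z^{-2}$, the matrix $L=E+\epsilon F$ makes $\mathbb C[[\epsilon]]^5$ a torsion-free module over
$$\mathbb C[[\epsilon,\lambda]]\big/\bigl(\lambda(\lambda^2-3\epsilon)(\lambda^2-\epsilon/3)\bigr).$$
The defining equation is $\lambda\bigl((\epsilon-\frac53\lambda^2)^2-\frac{16}9\lambda^4\bigr)$, a simple curve singularity of type $D_6$. A simple curve singularity has only finitely many indecomposable torsion-free modules [GK]. So the matrices $L$ fall into finitely many $GL_5(\mathbb C[[\epsilon]])$-conjugacy classes.

Conjugate symmetric matrices are orthogonally conjugate here. Indeed, a conjugating matrix $k$ may be replaced by $k(k^Tk)^{-1/2}$. The square root exists in $\mathbb C[[\epsilon]][k^Tk]$ by Hensel's lemma, and it commutes with $L$.

Unit eigenvectors are unique up to sign. Hence the coset $O_5(\mathbb C[[w^{-1}]])P$ takes finitely many values as $p$ varies. Likewise, so does $O_5(\mathbb C[[w]])P$.

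If $P$ and $P'$ have the same two cosets, then $P'P^{-1}$ is regular on $\mathbb P^1$, hence constant. So $P^{-1}dP$ takes finitely many values, as required.

### 6.2. The case $m=2$: shape operators

In the Euclidean case, the key step is that $\ker S_\nu$ is independent of $\nu$ [Mi]. Qian and Tang [QT] deduce this from the Euler number 3 by an inequality. We replace the inequality by a degree count.

Normalize as in Lemma 6. Since $M$ is simply connected, each $D_j$ is a sum of two isotropic algebraic line bundles. By Lemma 6, the map $p\mapsto-p$ interchanges them.

Fix a generic $x_0\in M_+$. Identify $N$ with $\operatorname{Sym}^2\mathbb C^2$, so that $Q(\xi\eta)=s^2$, where $s=[\xi,\eta]$ is the determinant. The fibre $\{\xi\eta/s\}$ is $\mathbb P^1\times\mathbb P^1$ minus the diagonal. Rescale $S$ so that $S_{\xi\eta}$ has eigenvalues $3s,s,0,-s,-3s$.

**Degrees.** For $j\ne0$, the two lines in $D_j$ are spanned by bihomogeneous polynomial vectors $v_j,v_j'$, each with coprime entries. Their pairing has no zeros off the diagonal, so we may take $\langle v_j,v_j'\rangle=s^{d_j}$.

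The total degree of each vector is constant for generic $x_0$, and $x_0\mapsto-x_0$ interchanges the two degrees. So both equal $d_j$. If $v_j$ has bidegree $(a,b)$, the Euler number of $D_j$ on the fibre is $\pm(a-b)$.

The projection onto $D_j$ is $(v_j\otimes v_j'+v_j'\otimes v_j)/s^{d_j}$, which has a pole of order exactly $d_j$. It is also a polynomial of degree four in $S/s$. Thus $d_j\le4$, with equality exactly when $S_\nu^4\not\equiv0$ on the null cone. This condition does not depend on $j$.

The Euler number $\pm3$ forces $d_1=3$. So $D_1$ is spanned by cubics $v(\xi)$ and $v'(\eta)$ with $\langle v(\xi),v'(\eta)\rangle=s^3$. It also follows that $d_3\le3$. Since $D_3$ has Euler number 0, the vectors $v_3,v_3'$ both have bidegree $(0,0)$ or both have bidegree $(1,1)$.

**The part spanned by $D_1$.** The vectors $v(\xi)$ and $v(\eta)$ have eigenvalues $3s$ and $-3s$, so they are orthogonal. The same holds for $v'$. Hence the spans $E,E'$ of the values of $v,v'$ are dual isotropic four-dimensional spaces. Write $T=(E\oplus E')\perp T_0$, where $\dim T_0=2$.

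The eigenvalue equations determine
$$\langle S_\mu v(\xi),v(\eta)\rangle,\qquad\langle S_\mu v(\xi),v'(\eta)\rangle,\qquad\langle S_\mu v'(\xi),v'(\eta)\rangle$$
for $\mu=\xi^2,\xi\eta,\eta^2$, and hence for all $\mu$. They show that the compression of $S_\mu$ to $E\oplus E'$ is $\rho(\mu)\oplus\rho(\mu)^T$. Here $\rho$ is the representation of $N\cong\mathfrak{sl}_2$ on $\operatorname{Sym}^3\mathbb C^2$. This compression is invertible for non-null $\mu$.

**The kernel is constant.** Suppose $v_3$ has bidegree $(1,1)$. The reflection $s_0$ fixes $e(D_3)\neq0$, so $v_3(\eta,\xi)=\pm v_3(\xi,\eta)$. Coprimality excludes the minus sign. So $v_3$ is linear in $\nu=\xi\eta$.

Orthogonality of eigenvectors gives
$$\langle v_3,v(\zeta)\rangle=[\xi,\zeta][\eta,\zeta]\,\ell(\zeta),\qquad\langle v_3,v'(\zeta)\rangle=[\xi,\zeta][\eta,\zeta]\,\ell'(\zeta)$$
for fixed linear forms $\ell,\ell'$. The value of $Q$ on the $(E\oplus E')$-component of $v_3$ is a multiple of the invariant pairing of these two cubics. By $SL_2$-invariance, it is a constant times $[\ell,\ell']Q(\nu)$.

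As $v_3$ is null, its $T_0$-component $t(\nu)$ satisfies $Q(t(\nu))=cQ(\nu)$. Comparing ranks gives $c=0$, so $t$ has rank at most one. Its kernel then contains a non-null $\nu$. For this $\nu$, the vector $v_3(\nu)\in E\oplus E'$ is nonzero and is killed by $S_\nu$, a contradiction.

Hence $D_3=T_0$ is constant along the fibre, and
$$S=\rho\oplus\rho^T\oplus0.\tag{11}$$

### 6.3. The case $m=2$: frames

Label the twelve isotropic line bundles by their Chern classes, which are the roots $\beta$ of $G_2$. Use frames with $\langle e_\beta,e_{-\beta}\rangle=1$.

Apply (11) to $D_0,D_2,D_4$. At a generic point, the nonzero components of $A$ involving an even-indexed $D_j$ occur exactly for the index triples
$$(0,1,2),\quad(2,3,4),\quad(4,5,0),\quad(0,2,4).\tag{12}$$
They come from the raising and lowering operators of $\rho$. So, for each of them, $A_{\beta\gamma\delta}A_{-\beta,-\gamma,-\delta}$ is one of finitely many nonzero constants.

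The same holds for the only remaining triple, $(1,3,5)$. Indeed, by (12) the shape operators of $M_-$ preserve $D_3\oplus D_5$. On this space they have eigenvalues $\pm\sqrt{Q(\mu)/3}$, so $S_\mu^2=Q(\mu)/3$. For $e_{\pm\beta}\in D_1$, the corresponding blocks $B_\pm:D_3\to D_5$ therefore satisfy
$$B_\pm^TB_\pm=0,\qquad B_\pm B_\pm^T=0,\qquad B_+^TB_-+B_-^TB_+=\tfrac23.$$
This forces $B_\pm=c_\pm\,e_{\pm\delta}\otimes e_{\pm\gamma}$ with $c_+c_-=\frac23$.

Since $M$ is irreducible, each $A_{\beta\gamma\delta}$ vanishes either identically or nowhere. In the second case, taking Chern classes gives $\beta+\gamma+\delta=0$.

The torus $(\mathbb C^*)^6$ of frame changes acts on the nonzero components through characters. These span a lattice of rank four. The rank is at least four by (12), and at most four because the roots span a plane.

Every invariant Laurent monomial in the nonzero components is a unit on the simply connected variety $M$, hence constant. So the frames in which $A$ has suitably fixed components form a bundle $\mathcal P\to M$ of dimension 14.

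On $\mathcal P$ put
$$\omega_\beta=\langle dp,e_\beta\rangle,\qquad\phi_\beta=\langle de_\beta,e_{-\beta}\rangle,\qquad\omega_{\gamma\delta}=\langle de_\gamma,e_\delta\rangle.$$
By (10), for $\delta\ne-\gamma$ the form $\omega_{\gamma\delta}$ is zero or a constant multiple of $\omega_{\gamma+\delta}$.

Suppose $A_{\beta\gamma\delta}\ne0$, and differentiate the relation $\omega_{\gamma\delta}=c\,\omega_{-\beta}$. The structure equations give
$$(\phi_\beta+\phi_\gamma+\phi_\delta)\wedge\omega_{-\beta}=\sum_{\mu+\mu'=-\beta}c_{\mu\mu'}\,\omega_\mu\wedge\omega_{\mu'}.$$
No term on the right involves $\omega_{-\beta}$, so both sides vanish. The same holds with $\omega_{-\gamma}$ in place of $\omega_{-\beta}$. Hence $\phi_\beta+\phi_\gamma+\phi_\delta=0$.

So the Maurer–Cartan form takes values in a fixed subspace of dimension $12+2$. This proves Proposition 10. ∎

### 6.4. The Euclidean form

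By Lemma 5 and Proposition 10, all orbits in the closure of $O(V)u$ have the same dimension. So the orbit is closed, and we may take $u$ of minimal norm in it, with $V=\mathbb C^n$.

The stabilizer of a minimal vector is closed under adjoints [KN]. In $O_n(\mathbb C)$ this means that it is closed under complex conjugation. Thus $\bar u$ is $H$-invariant.

By Proposition 10, $\bar u(ap+bq)$ is independent of $p$. It is therefore a $W$-invariant binary sextic, so $\bar u=\lambda u+\mu Q^3$. Harmonicity gives $\mu=0$, and (1) gives $\lambda=\pm1$. If $\bar u=-u$, then $Q(\nabla u)\le0$ on $\mathbb R^n$, contradicting (1). So $u$ is real.

## 7. Proofs of the theorems

**Theorem 1.** By Lemma 3 and §3.1, it suffices to treat primitive solutions of degrees 3, 4 and 6. Propositions 7–9 cover degrees 3 and 4, and Section 6 covers degree 6. This proves existence.

For uniqueness, write an element of $O_n(\mathbb C)$ as $k\exp(iY)$, with $k\in O(n)$ and $Y\in\mathfrak{so}(n)$. Suppose it carries a real $u$ to a real $u'$. Then $\exp(2iY)u=u$. Since $iY$ acts self-adjointly, $Yu=0$, and so $u'=ku$. ∎

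**Theorem 2.** Part (a) follows from Theorem 1 and the Euclidean classification recalled in Section 1.

For (b), the uniqueness argument shows that the complex automorphism group of a Euclidean triple is the complexification of its compact automorphism group $K$. The real forms of the complexified triple are classified by $H^1(\mathbb R,K)$. This is the set of conjugacy classes of elements $\tau\in K$ with $\tau^2=1$ [Se, III.4.5]. The form attached to $\tau$ is the fixed space of $x\mapsto\tau\bar x$.

For (c), part (a) shows that each complex solution of degree $3e$ is $T_e[v]$ for some cubic solution $v$. We claim that $v$ is unique.

If $T_e[v']=T_e[v]$, then near a generic point of $X$ we have $v=\cos\alpha$ and $v'=\cos(\alpha+\psi)$, with $e\psi\in2\pi\mathbb Z$. If $v'\ne v$, then $\sin\psi\ne0$, because $e$ is odd. The cubic $w=(v\cos\psi-v')/\sin\psi$ then satisfies $Q^3=(v+iw)(v-iw)$. This is impossible, since $Q$ is irreducible.

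Hence $v$ is real whenever $T_e[v]$ is real, and $T_e$ induces a bijection on isometry classes over $\mathbb F$. Now apply [T1]. ∎
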